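\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\dv}{\operatorname{\mathbf{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Laurent expansions of wild type]
{Laurent expansions of wild type: asymptotics and the limits of binomial formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

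\begin{abstract}
We prove that the Euler characteristics of the Grassmannians of the indecomposable rigid representations of a connected acyclic quiver are given by a single multiple binomial sum if and only if the quiver is Dynkin or Euclidean. In particular, the Caldero--Zelevinsky formula for the Kronecker quiver has no analogue of this kind for three or more arrows. For these quivers we find an asymptotic formula for the individual Laurent coefficients of the cluster variables.
\end{abstract}

\maketitle

\section{Introduction}

Every cluster variable is a Laurent polynomial in any given cluster \cite{FZ}. If the cluster has an acyclic quiver $Q$, the remaining cluster variables correspond to the indecomposable rigid representations $M$ of $Q$. Their expansions are generating functions of the Euler characteristics $\chi_\ee(M)$ of the varieties of subrepresentations of dimension $\ee$ in $M$ \cite{CC,CK}.

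Let $Q_b$ be the quiver with two vertices and $b$ arrows from $1$ to $2$. Caldero and Zelevinsky \cite{CZ} found that for $Q_2$ each $\chi_\ee(M)$ is a product of two binomial coefficients. They asked for an explicit expression when $b\ge3$, and more generally for an explicit way to compute these Euler characteristics.

Their motivation, the positivity conjecture, has since been proved \cite{LS,GHKK}, and several descriptions of the coefficients are known. For $Q_b$ they count configurations of edges in a Dyck path \cite{LS2,LLZ}, or cells of an affine paving \cite{RW}. They can also be written as sums of products of binomial coefficients, by Lee \cite{Lee} in rank $2$, and by Gupta \cite{Gupta} and Lin, Musiker and Nakanishi \cite{LMN} in general. In those sums the number of summation indices grows with the cluster variable. Formulas that cover infinitely many cluster variables at once, as the one in \cite{CZ} does, have been found for Euclidean quivers of types $\widetilde A$ and $\widetilde D$ \cite{CI,LW}.

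Our first result determines when such a formula exists. By a \emph{binomial formula} we mean a multiple sum of products and quotients of factorials whose arguments are affine functions of $\ee$ and of the summation indices. The number of summations and the linear parts of the arguments are fixed. Signs are allowed, and all constants may depend on $M$ in an arbitrary way (Definition~\ref{def:formula}).

\begin{theorem}\label{th:main}
Let $Q$ be a connected acyclic quiver. The functions $\ee\mapsto\chi_\ee(M)$, where $M$ runs over the indecomposable rigid representations, are given by a binomial formula if and only if $Q$ is Dynkin or Euclidean.
\end{theorem}

In the wild case we prove more (Theorem~\ref{th:wild}). No binomial formula works for infinitely many preprojective representations, even if it is only required to hold asymptotically, and only in a small region in the bulk of the dimension vectors.

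Our second result says how large the coefficients are for $Q_b$, $b\ge3$. It can be stated without quivers. Let $\lambda>2$ satisfy $\lambda+\lambda^{-1}=b$, and put
$$D_n=\frac{\lambda^{n+1}-\lambda^{-n-1}}{\lambda-\lambda^{-1}},\qquad \dd_n=(D_{n-1},D_n).$$
Define polynomials $F_n(y_1,y_2)$ by $F_{-2}=F_{-1}=1$ and
\begin{equation}\label{eq:Fn}
F_{n-2}F_n=F_{n-1}^b+y^{\dd_n}\qquad(n\ge0).
\end{equation}
The solution of the recursion $x_{m-1}x_{m+1}=x_m^b+1$ is then
\begin{equation}\label{eq:xn}
x_{-n}=x_1^{D_{n+1}}x_2^{-D_n}F_n(x_2^b,x_1^{-b})\qquad(n\ge0),
\end{equation}
and $x_{n+3}$ is obtained by exchanging $x_1$ and $x_2$. For $s\in\R^2$ and $y_i=\exp s_i$, set
\begin{equation}\label{eq:Gb}
G(s)=\sum_{n\ge0}\lambda^{-n}\log\Bigl(1+\frac{y^{\dd_n}}{F_{n-1}(y)^b}\Bigr).
\end{equation}
We will see that the terms of this series decrease doubly exponentially. Let $\Delta$ be the open triangle with vertices $(0,0)$, $(0,1)$ and $(\lambda^{-1},1)$.

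\begin{theorem}\label{th:asymptotics}
Let $b\ge3$. The function $G$ is real analytic, its Hessian $G''$ is positive definite, and $\nabla G$ is a diffeomorphism of $\R^2$ onto $\Delta$. As $n\to\infty$, the coefficient of $y^\ee$ in $F_n$ equals
\begin{equation}\label{eq:asymptotics}
(1+o(1))\,\frac{\exp\bigl(D_nG(s)-\ee\cdot s\bigr)}{2\pi D_n\sqrt{\det G''(s)}},
\qquad\text{where }\nabla G(s)=\ee/D_n,
\end{equation}
uniformly for $\ee/D_n$ in any compact subset of $\Delta$.
\end{theorem}

The two theorems have a common source. A function $G$ like \eqref{eq:Gb} exists for every wild quiver. A binomial formula would force a derivative of $G$ to be an algebraic function of $y$, and we show that this derivative is transcendental.

The closest earlier results concern cluster variables as a whole, rather than their coefficients. The frieze sequences of $Q$ satisfy linear recurrences exactly in the Dynkin and Euclidean cases \cite{ARS,KS}, and frieze varieties also detect the representation type \cite{LLMSS}. The Euclidean half of Theorem~\ref{th:main} rests on a version with coefficients of the theorem of Keller and Scherotzke \cite{KS}, which we prove below. Theorem~\ref{th:asymptotics} is in the spirit of the work of Flajolet and Odlyzko \cite{FO} on iterates of polynomials. We make no claim about the deeper question of whether all these Grassmannians have cell decompositions \cite{CEFR}.

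Section~\ref{sec:background} collects the known facts that we use. Section~\ref{sec:wild} constructs $G$ and proves the transcendence statement. Theorem~\ref{th:main} is proved in Section~\ref{sec:formulas}, and Theorem~\ref{th:asymptotics} in Section~\ref{sec:kronecker}.

\section{Background}\label{sec:background}

Let $Q$ be a connected acyclic quiver with vertices $1,\dots,r$. Representations are finite-dimensional and complex. We write $\langle\cdot,\cdot\rangle$ for the Euler form, $\tau$ for the Auslander--Reiten translation, and $\hom$ for $\dim\Hom$. For a dimension vector, or any $\ee\in\Z^r$, we put $|\ee|=\sum e_i$, and we abbreviate $|\dv M|$ to $|M|$. The \emph{$F$-polynomial} of $M$ is
$$F_M(y)=\sum_{\ee\in\Z^r}\chi_\ee(M)\,y^\ee .$$
It satisfies $F_{M\oplus N}=F_MF_N$ \cite{CC}.

We need two results of Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR}. First, the Grassmannians of a rigid representation have no odd cohomology (see also \cite{Nak,Qin}), so
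\begin{equation}\label{eq:positive}
\chi_\ee(M)\ge0\qquad\text{if $M$ is rigid.}
\end{equation}
Second, we have the following multiplication formula.

\begin{theorem}[\cite{CEFR}]\label{th:mult}
Let $0\to X\to Y\to S\to0$ be a nonsplit exact sequence with $\dim\Ext^1(S,X)=1$. Let $K$ be the kernel of a nonzero map $X\to\tau S$, and $I$ the image of a nonzero map $\tau^{-1}X\to S$. (Both maps are unique up to a scalar.) Then
$$F_XF_S=F_Y+y^{\dv I}F_KF_{S/I}.$$
\end{theorem}

Suppose that $Q$ is not Dynkin. Let $P_1,\dots,P_r$ be the indecomposable projectives, and let $\cP$ be the set of indecomposable preprojective representations $\tau^{-n}P_i$, $n\ge0$. These are rigid, have only scalar endomorphisms, and are determined by their dimension vectors. Subrepresentations of preprojective representations are preprojective. We arrange $\cP$ in a sequence so that $\Hom(X,M)\ne0$ implies $X\le M$. See \cite{ARSm} for these facts.

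For nonprojective $M\in\cP$, let $E_M$ be the middle term of the almost split sequence ending in $M$. For projective $M$, let $E_M$ be its radical; here $\tau M=0$. In both cases
\begin{equation}\label{eq:mesh}
F_{\tau M}F_M=F_{E_M}+y^{\dv M}.
\end{equation}
In the first case this identity, which goes back to \cite{CC}, is an instance of Theorem~\ref{th:mult}. In the second case it holds because the radical contains every proper subrepresentation. For $Q_b$, the sequence $\cP$ consists of representations $M_0,M_1,\dots$ with $\dv M_n=\dd_n$, and \eqref{eq:mesh} becomes \eqref{eq:Fn}. Thus $F_{M_n}=F_n$, and \eqref{eq:xn} is \cite[Theorem~3.2]{CZ}.

Finally, suppose that $Q$ is wild, and let $\Phi$ be the Coxeter transformation, the isometry of the Euler form induced by $\tau$. By \cite{PT,Ringel}, there are a number $\rho>1$ and a vector $\xi\in\R^r_{>0}$ such that
\begin{equation}\label{eq:perron}
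\Phi^{-1}\xi=\rho\,\xi,\qquad \lim_{n\to\infty}\rho^{-n}\dv\tau^{-n}P_i\in\R_{>0}\,\xi\quad(1\le i\le r).
\end{equation}

\section{Preprojective representations of a wild quiver}\label{sec:wild}

In this section $Q$ is wild. Fix a sink $t$, normalize $\xi$ by $\xi_t=1$, and put $D_M=\dim M_t$. By \eqref{eq:perron}, $\dv M/D_M\to\xi$ as $M$ runs through $\cP$. Moreover, outside a finite subset of $\cP$, the ratios of any two of the numbers $D_M$, $D_{\tau M}$, $|M|$, $|E_M|$ are bounded. For $X=\tau^{-n}P_i$, set
$$\kappa(X)=\langle\dv X,\xi\rangle=\rho^{-n}\xi_i,\qquad Y_X=\frac{y^{\dv X}}{F_{E_X}}.$$
The numbers $\kappa(X)$ are positive and tend to zero.

We start with a product formula. It is a form of the general formula in \cite{Gupta,LMN}, and has a short proof in our setting.

\begin{proposition}\label{pr:product}
For every preprojective representation $M$,
\begin{equation}\label{eq:product}
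F_M=\prod_{X\in\cP}(1+Y_X)^{\hom(X,M)}.
\end{equation}
\end{proposition}

\begin{proof}
The product is finite, and both sides are multiplicative on direct sums. For $M\in\cP$, \eqref{eq:mesh} reads $F_{\tau M}F_M=F_{E_M}(1+Y_M)$. The right-hand side of \eqref{eq:product} obeys the same relation, because $E_M\to M$ is right almost split with kernel $\tau M$, so that
$$\hom(X,\tau M)+\hom(X,M)-\hom(X,E_M)=\delta_{X,M}.$$
The claim follows by induction along $\cP$.
\end{proof}

From now on we also regard functions of $y$ as functions of $s$, where $y_i=\exp s_i$. For $s\in\R^r$, put $\ell_X=\log(1+Y_X)$ and
\begin{equation}\label{eq:G}
G(s)=\sum_{X\in\cP}\kappa(X)\,\ell_X(s).
\end{equation}

\begin{proposition}\label{pr:analytic}
Every $s^0\in\R^r$ is the center of a polydisc $B\subset\C^r$ on which all $\ell_X$ are holomorphic and satisfy $|\ell_X|\le C\exp(-c|X|)$, for some $C,c>0$. Consequently $G$ is real analytic and convex, and $D_M^{-1}\log F_M\to G$ uniformly on $B$ as $M$ runs through $\cP$.
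\end{proposition}

\begin{proof}
Every subspace at the sink $t$ is a subrepresentation. So \eqref{eq:positive} and \eqref{eq:mesh} give, at the point $s^0$,
$$\frac{Y_X}{1+Y_X}=\frac{y^{\dv X}}{F_XF_{\tau X}}\le\frac1{F_{\tau X}}\le(1+y_t)^{-D_{\tau X}}.$$
Hence $Y_X(s^0)\le C\exp(-2c|X|)$ for some $C,c>0$. Choose $A$ with $|E_X|\le A|X|$ for all $X$, and let $\eta=c/(A+1)$. Split $\cP$ into a finite initial segment $\cP_0$ and a tail $\cP_1$ such that $C\exp(-c|X|)\le1/2$ on $\cP_1$ and
$$\sum_{X\in\cP_1}4C|X|\exp(-c|X|)\le\eta/2.$$
Let $B$ be a polydisc of radius at most $\eta$ about $s^0$ on which the $\ell_X$ with $X\in\cP_0$ are holomorphic and
$$\sum_{X\in\cP_0}|X|\,|\ell_X(s)-\ell_X(s^0)|\le\eta/2.$$

We show by induction that, for $X\in\cP_1$, the function $Y_X$ is holomorphic on $B$ and $|Y_X|\le C\exp(-c|X|)$ there. This implies $|\ell_X|\le2C\exp(-c|X|)$. Formula \eqref{eq:product} for $E=E_X$ involves only representations $X'<X$, and $\hom(X',E)\le|X'||E|$. By the induction hypothesis, $\log F_E$ is therefore holomorphic on $B$ and differs from its value at $s^0$ by at most $\eta|E|$. Thus
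$$|Y_X(s)|\le Y_X(s^0)\exp(\eta|X|+\eta A|X|)\le C\exp(-c|X|),$$
as required. Enlarging $C$ gives the first assertion for all $X\in\cP$.

For fixed $X$ and all sufficiently late $M$, we have $\Ext^1(X,M)\cong\Hom(M,\tau X)^*=0$. Hence $\hom(X,M)/D_M\to\kappa(X)$. These ratios are $O(|X|)$ uniformly in $M$, so the convergence follows from \eqref{eq:product} by dominated convergence. Each $\log F_M$ is convex on $\R^r$ by \eqref{eq:positive}, and so is the limit.
\end{proof}

For $s\in\R^r$, let $\pi_{M,s}$ be the probability distribution on $\Z^r$ given by
$$\pi_{M,s}(\ee)=\chi_\ee(M)\,y^\ee/F_M(y).$$
Its mean and covariance are the gradient and the Hessian of $\log F_M$. Uniform convergence of holomorphic functions implies convergence of their derivatives, so Chebyshev's inequality gives the following.

\begin{corollary}\label{cor:concentration}
Under $\pi_{M,s}$, the vector $\ee/D_M$ tends to $\nabla G(s)$ in probability as $M$ runs through $\cP$, locally uniformly in $s$.
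\end{corollary}

The next statement is the key to Theorem~\ref{th:main}.

\begin{proposition}\label{pr:transcendence}
The function $H=\sum_i\partial G/\partial s_i$ is transcendental over $\C(y_1,\dots,y_r)$.
\end{proposition}

\begin{proof}
Define $w^0\in\R^r$ by $w^0\cdot v=\langle v,\xi\rangle$. Choose $w^1\in\R^r_{>0}$ with coordinates linearly independent over $\Q$. For $\varepsilon>0$, put $w=w^0+\varepsilon w^1$ and
\begin{equation}\label{eq:omega}
\omega(\varepsilon)=\min_{X\in\cP}w\cdot\dv X=\min_{X\in\cP}\bigl(\kappa(X)+\varepsilon\,w^1\cdot\dv X\bigr).
\end{equation}
The minimum is attained and positive. Since the $\kappa(X)$ are positive and tend to zero, while $w^1\cdot\dv X\to\infty$, we have
\begin{equation}\label{eq:omega-limits}
\omega(\varepsilon)\to0\quad\text{and}\quad\omega(\varepsilon)/\varepsilon\to\infty\qquad\text{as }\varepsilon\to0.
\end{equation}

We claim that $\omega=\omega(\varepsilon)$ is the rate of decay of $H$ along the ray $-\R_{>0}w$. Fix $a\in\R$, and consider the point $s=-Tw+(a,\dots,a)$ as $T\to+\infty$. There
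$$Y_X=\exp(a|X|-T\,w\cdot\dv X)/F_{E_X}.$$
We have $F_{E_X}\ge1$. Also $F_{E_X}\to1$, because each nonzero subrepresentation of $E_X$ is preprojective, so that $w$ is positive on its dimension vector. The numbers $\kappa(X)\exp(a|X|-T(w\cdot\dv X-\omega))$ are nonincreasing in $T$ and are summable over $X$ for large $T$. By dominated convergence,
\begin{equation}\label{eq:decay}
\exp(T\omega)\,G\bigl(-Tw+(a,\dots,a)\bigr)\longrightarrow\sum_{X:\ w\cdot\dv X=\omega}\kappa(X)\exp(a|X|).
\end{equation}
The functions of $a$ on the left are convex and their limit is differentiable, so their derivatives converge too. At $a=0$ this says that $\exp(T\omega)H(-Tw)$ has a finite positive limit, which is our claim.

Suppose now that $\sum c_{\alpha,j}\,y^\alpha H^j=0$ is a nontrivial polynomial relation. For all but countably many $\varepsilon$, the map $\alpha\mapsto w\cdot\alpha$ is injective on $\Z^r$. Take such an $\varepsilon$ and restrict the relation to the ray. Two different terms must have the same rate of decay:
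$$w\cdot\alpha+j\,\omega(\varepsilon)=w\cdot\alpha'+j'\omega(\varepsilon).$$
Injectivity forces $j\ne j'$. So $\omega(\varepsilon)$ is the value at $\varepsilon$ of one of finitely many affine functions. Hence $\omega$ agrees with a single affine function along some sequence $\varepsilon\to0$, which contradicts \eqref{eq:omega-limits}.
\end{proof}

\section{Binomial formulas and the representation type}\label{sec:formulas}

For $n\in\Z$, put $\phi_{\pm1}(n)=(n!)^{\pm1}$ if $n\ge0$, and $\phi_{\pm1}(n)=0$ if $n<0$.

\begin{definition}\label{def:formula}
A \emph{factorial term} on $\Z^p$ is a function
\begin{equation}\label{eq:term}
T(v)=c\,\gamma_1^{v_1}\cdots\gamma_p^{v_p}\prod_{j=1}^m\phi_{\sigma_j}\bigl(L_j(v)+a_j\bigr),
\end{equation}
where $c\in\C$, $\gamma_i\in\C^*$, $a_j\in\Z$, $\sigma_j=\pm1$, and the $L_j$ are integral linear forms. Its \emph{shape} is the list of the pairs $(L_j,\sigma_j)$. A \emph{binomial sum} is a function on $\Z^r$ of the form
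$$f(\ee)=\sum_{k\in\Z^l}\bigl(T_1(\ee,k)+\dots+T_J(\ee,k)\bigr),$$
where the $T_i$ are factorial terms on $\Z^{r+l}$ having finite support in $k$ for each $\ee$. Its \emph{shape} consists of $l$ and the shapes of the $T_i$. A family of functions is \emph{given by a binomial formula} if its members are binomial sums of one and the same shape.
\end{definition}

Nothing is assumed about how $c$, $\gamma_i$ and $a_j$ vary within the family. Since $\phi_1\phi_{-1}$ is the indicator function of $\Z_{\ge0}$, the summation may be restricted by linear equations and inequalities. Splitting into cases, we may also use binomial coefficients with negative entries, and linear factors in numerators and denominators. So the definition covers the explicit formulas of \cite{CZ}.

A finite union of families given by binomial formulas is again such a family: we add indices constrained to be zero, list all the terms, and set $c=0$ in those that are not needed. In particular, any finite family of finitely supported functions is given by a binomial formula.

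\begin{theorem}\label{th:wild}
Let $Q$ be wild, and let $U\subset\R^r$ be an open set meeting the image of $\nabla G$. Let $M$ run through an infinite subset of $\cP$. There are no binomial sums $f_M$ of a common shape such that
$$f_M(\ee)=(1+o(1))\,\chi_\ee(M)\qquad\text{uniformly for }\ee\in\Z^r\cap D_MU.$$
\end{theorem}

For $Q_b$, the image of $\nabla G$ is the whole triangle $\Delta$, by Theorem~\ref{th:asymptotics}.

We need a recurrence whose size depends only on the shape. The proof adapts the counting argument of Fasenmyer and Wilf--Zeilberger \cite{WZ}, and its last step is Wegschaider's \cite{Weg}. We give the details because uniformity in the constants is essential here.

\begin{lemma}\label{lem:recurrence}
For each shape there is an integer $N$ with the following property. For every binomial sum $f$ of this shape, there are polynomials $R_\alpha$ in one variable, of degree at most $N$ and not all zero, such that
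\begin{equation}\label{eq:recurrence}
\sum_{\alpha\in\{0,\dots,N\}^r}R_\alpha(|\ee|)\,f(\ee+\alpha)=0\qquad(\ee\in\Z^r).
\end{equation}
\end{lemma}

\begin{proof}
Let $p=r+l$ and $v=(\ee,k)$. For a factorial term $T$ and $N\ge1$, consider the $(N+1)^{p+1}$ functions
\begin{equation}\label{eq:shifts}
v\mapsto|\ee|^i\,T(v+h),\qquad 0\le i\le N,\quad h\in\{0,\dots,N\}^p.
\end{equation}
We claim that their span has dimension $O(N^p)$, with a constant depending only on the shape.

Choose an integer $A=O(N)$ that bounds the absolute values of all the $L_j(h)$, and write $n_j=L_j(v)+a_j$. Partition $\Z^p$ into classes by recording, for each $j$, the value of $n_j$ if $-A\le n_j\le A$, and only its sign otherwise. Fix the set $I$ of indices whose values are recorded, and let $q$ be the rank of $(L_j)_{j\in I}$. There are at most $2^m(2A+1)^q$ nonempty classes with this $I$. Each lies in an affine subspace of dimension $p-q$.

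On such a class, the factors of $T(v+h)$ with $j\in I$ are constant. If some $n_j<-A$, all the functions \eqref{eq:shifts} vanish on the class. Otherwise each of them is the fixed function
$$\gamma^v\prod_{j\notin I}\phi_{\sigma_j}(n_j-\sigma_jA)$$
times a polynomial of degree at most $N+2mA$. So their restrictions to the class span a space of dimension $O(N^{p-q})$. Summing over the classes proves the claim.

The same bound then holds for $T=T_1+\dots+T_J$. Hence for some $N$ depending only on the shape, the functions \eqref{eq:shifts} are linearly dependent. Let $\partial_i$ be the forward difference operator in $k_i$. The dependence can be written as $\sum_\nu\partial^\nu\cL_\nu T=0$, where $\nu\in\Z^l_{\ge0}$, and the $\cL_\nu$ are operators in $\ee$ alone, of the form appearing in \eqref{eq:recurrence}, and not all zero.

Choose $\nu$ minimal in the componentwise order with $\cL_\nu\ne0$. For a finitely supported function $g(k)$, summation by parts shows that $\sum_kk^\nu\partial^{\nu'}g$ vanishes unless $\nu'\le\nu$, and equals $\pm\nu!\sum_kg$ if $\nu'=\nu$. Multiplying the dependence by $k^\nu$ and summing over $k$, we obtain $\cL_\nu f=0$.
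\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wild}]
Suppose that the $f_M$ exist, and let $R_{M,\alpha}$ be the polynomials of Lemma~\ref{lem:recurrence}. Scale each recurrence so that the largest absolute value of a coefficient of the polynomials $z\mapsto R_{M,\alpha}(D_Mz)$ is $1$. After passing to a subsequence, these polynomials converge to polynomials $R_\alpha(z)$, not all zero.

Take any $s$ with $\nabla G(s)\in U$, and a ball $B$ centered at $\nabla G(s)$ whose closure lies in $U$. Multiply \eqref{eq:recurrence} for $f_M$ by $y^\ee/F_M(y)$, and sum over $\ee\in\Z^r\cap D_MB$. For late $M$, all the points $\ee+\alpha$ lie in $D_MU$. So the part of the sum indexed by $\alpha$ is
$$y^{-\alpha}\sum_{\ee\in\Z^r\cap D_MB}R_{M,\alpha}(|\ee|)\,(1+o(1))\,\pi_{M,s}(\ee+\alpha).$$
By Corollary~\ref{cor:concentration}, it tends to $y^{-\alpha}R_\alpha(H(s))$. Therefore
$$\sum_\alpha y^{-\alpha}R_\alpha(H(s))=0$$
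on a nonempty open subset of $\R^r$. By analyticity this holds on all of $\R^r$, contrary to Proposition~\ref{pr:transcendence}.
\end{proof}

We turn to Euclidean quivers. Call a sequence in $\Z[y]$ \emph{recurrent} if, from some point on, it satisfies a monic linear recurrence with constant coefficients in $\Z[y]$. Equivalently, its shifts span a finitely generated $\Z[y]$-module. Since $\Z[y]$ is noetherian, recurrent sequences are closed under sums, products, and passage to arithmetic progressions of indices.

We recall the standard facts that we need \cite{DR,CB}. Let $\delta$ be the minimal positive imaginary root, and put $\theta(M)=\langle\dv M,\delta\rangle=-\langle\delta,\dv M\rangle$. On an indecomposable representation, $\theta$ is positive, zero or negative according as it is preprojective, regular or preinjective. Some $P_i$ has $\theta(P_i)=1$. The regular representations form an exact abelian subcategory, with no nonzero maps to preprojectives. It has a simple object $R\cong\tau R$ of dimension $\delta$, and only finitely many rigid indecomposables.

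Let $\cM$ be the class of representations without preinjective summands. It is closed under subrepresentations and extensions. The functor $\tau^{-1}=\Ext^1((\C Q)^*,-)$ is right exact; on $\cM$ it is exact and preserves $\Hom$ and $\Ext^1$. There are positive integers $h,c$ such that $\tau^{-h}$ fixes every regular representation up to isomorphism, and
$$\dv\tau^{-h}M=\dv M+c\,\theta(M)\,\delta\qquad(M\in\cM).$$

\begin{proposition}\label{pr:tame}
If $Q$ is Euclidean and $M\in\cM$, the sequence $(F_{\tau^{-hn}M})_{n\ge0}$ is recurrent.
\end{proposition}

\begin{proof}
We use induction on $\theta(M)$. We may assume that $M$ is indecomposable, and we may replace it by $\tau^{-hn}M$ for any $n$. If $\theta(M)=0$, the sequence is constant.

The following observation will be used repeatedly. Let $X\in\cP$ with $\theta(X)=1$, and consider a nonzero map from $X$ to a representation in $\cM$. Its kernel is preprojective and its image lies in $\cM$. By additivity of $\theta$, either the map is injective, or its image is regular and its kernel is indecomposable with $\theta=1$. If the target is preprojective, the map must be injective.

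Suppose that $\theta(M)=1$. We may assume that $|M|$ and $|\tau^{-1}M|$ exceed $|\delta|$. Put $X_0=M$. Given $X_j\in\cP$ with $\theta(X_j)=1$, we have $\dim\Ext^1(R,X_j)=1$. Let $X_{j+1}\in\cM$ be the nonsplit extension. A nonzero regular summand of $X_{j+1}$ would map to $R$ with a regular kernel contained in $X_j$. It would thus map isomorphically onto $R$ and split the extension. Hence $X_{j+1}$ is preprojective with $\theta=1$, and so it lies in $\cP$.

The nonzero maps $X_j\to R$ and $\tau^{-1}X_j\to R$ cannot be injective, so they are surjective. For $j\ge1$, the kernel of the first lies in $\cP$ and has the dimension vector of $X_{j-1}$. Theorem~\ref{th:mult} gives
$$F_{X_{j+1}}=F_RF_{X_j}-y^\delta F_{X_{j-1}}.$$
Since $\tau^{-hn}M\cong X_{cn}$, this settles the case $\theta(M)=1$.

Now suppose that $\theta(M)\ge2$. We may assume that $M$ is sincere, so some $X\in\cP$ with $\theta(X)=1$ maps nontrivially to $M$. Choose the last such $X$ in $\cP$. Then $\Ext^1(M,X)\cong\Hom(\tau^{-1}X,M)^*=0$, and $\Hom(M,X)=0$. We obtain a nonsplit sequence
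$$0\to X\to M\to S\to0\qquad\text{with}\quad\Ext^1(S,X)\cong\Hom(X,X)=\C.$$
Every map $\tau^{-n}X\to\tau^{-n}M$ is nonzero, hence injective, and its cokernel is $\tau^{-n}S$. The long exact sequence for $\Hom((\C Q)^*,-)$ shows that no $\tau^{-n}S$ has an injective summand. Hence $S\in\cM$.

Let $g:\tau^{-1}X\to S$ be nonzero, and let $K_n$, $I_n$, $C_n$ be the kernel, image and cokernel of $\tau^{-n}g$. For $n\ge1$, Theorem~\ref{th:mult} gives
\begin{equation}\label{eq:tame-step}
F_{\tau^{-n}M}=F_{\tau^{-n}X}F_{\tau^{-n}S}-y^{\dv I_n}F_{K_{n-1}}F_{C_n}.
\end{equation}
We have $K_n,I_n\in\cM$, and $C_n=\tau^{-n}C_0$ lies in $\cM$ for large $n$. From that point on, $\tau^{-1}$ sends $K_n,I_n,C_n$ to $K_{n+1},I_{n+1},C_{n+1}$. Furthermore $\theta(K_n)\le1$ and $\theta(C_n)\le\theta(S)<\theta(M)$. Let $n$ run through the large multiples of $h$. Then each $F$-polynomial on the right of \eqref{eq:tame-step} forms a recurrent sequence by induction, and $y^{\dv I_n}$ is a geometric progression. This completes the proof.
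\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For wild $Q$, apply Theorem~\ref{th:wild} with $U=\R^r$. For Dynkin $Q$, the family is finite.

Let $Q$ be Euclidean. The set $\cP$ is the union of finitely many sequences $(\tau^{-hn}M)_{n\ge0}$. By Proposition~\ref{pr:tame}, each series $\sum_nF_{\tau^{-hn}M}z^n$ is a finite linear combination of series
$$y^{\beta_0}z^{n_0}\Bigl(1-\sum_{i=1}^l\gamma_iy^{\beta_i}z^{n_i}\Bigr)^{-1},$$
with $\gamma_i\ne0$ and $n_i\ge1$ for $i\ge1$. The coefficient of $y^\ee z^n$ in such a series is
$$\sum_k\frac{(k_1+\dots+k_l)!}{k_1!\cdots k_l!}\,\gamma^k,$$
summed over $k\in\Z_{\ge0}^l$ with $\beta_0+\sum k_i\beta_i=\ee$ and $n_0+\sum k_in_i=n$. This is a binomial sum whose shape does not depend on $n$.

For preinjective $M$, use $\chi_\ee(M)=\chi_{\dv M-\ee}(M^*)$, where $M^*$ is a preprojective representation of the opposite quiver. Only finitely many rigid indecomposables remain.
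\end{proof}

\section{Cluster variables for the generalized Kronecker quiver}\label{sec:kronecker}

In this section $Q=Q_b$ with $b\ge3$. Here $t=2$, $\xi=(\lambda^{-1},1)$ and $\kappa(M_n)=\lambda^{-n}$, so \eqref{eq:G} is the series \eqref{eq:Gb}. We write $\pi_n$ for $\pi_{M_n,s}$. All estimates below are uniform for $s$ in a compact subset of $\R^2$, and $c$ denotes positive constants.

For $k\le n$ we have
$$\hom(M_k,M_n)=D_{n-k}=\lambda^{-k}D_n-\lambda^{-n-1}D_{k-1}.$$
Propositions~\ref{pr:product} and \ref{pr:analytic} therefore give
\begin{equation}\label{eq:sharp}
\log F_n=D_nG+O(\lambda^{-n})
\end{equation}
on a complex neighborhood of any compact subset of $\R^2$. To pass from \eqref{eq:sharp} to individual coefficients, we must show that $\pi_n$ concentrates neither near a line nor on a coset of a proper sublattice. We first locate its mean.

\begin{lemma}\label{lem:image}
We have $G(s)>0$ and $G(s)\ge\xi\cdot s$ for all $s\in\R^2$. The image of $\nabla G$ is $\Delta$.
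\end{lemma}

\begin{proof}
Positivity is clear from \eqref{eq:Gb}. Let $h(s)=\max(0,s_2,\xi\cdot s)$ be the support function of $\overline\Delta$. A subrepresentation of $M_n$ is a direct sum of representations $M_k$, and $D_{k-1}<\lambda^{-1}D_k$. So the support of $F_n$ lies in $D_n\overline\Delta$. The monomials $1$, $y_2^{D_n}$ and $y^{\dd_n}$ have coefficient $1$. In the limit, \eqref{eq:positive} gives
$$h\le G\le h+G(0).$$
Hence $\nabla G$ takes values in $\overline\Delta$. For $u\in\Delta$, the function $G(s)-u\cdot s$ tends to infinity with $s$, so it has a critical point.

Suppose that $u=\nabla G(s)$ is a boundary point, and choose $v\ne0$ with $u\cdot v=h(v)$. The convex function $a\mapsto G(s+av)-a\,h(v)$ has derivative zero at $0$ and is bounded above for $a\ge0$. It is therefore constant for $a\ge0$, and hence for all $a$ by analyticity. But it is unbounded as $a\to-\infty$, because $h(v)+h(-v)>0$. This is a contradiction.
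\end{proof}

The next two lemmas use the greedy elements of Lee, Li and Zelevinsky \cite{LLZ}. Consider the maximal Dyck path with $a_1$ horizontal and $a_2$ vertical edges, with its ends identified. Sets $S_1$ of horizontal edges and $S_2$ of vertical edges are \emph{compatible} if, for all $u\in S_1$ and $v\in S_2$, the subpath that starts with $u$ and ends with $v$ has one of the following:
\begin{itemize}
\item a nonempty proper initial segment in which the number of vertical edges is $b$ times the number of edges from $S_1$;
\item a nonempty proper final segment in which the number of horizontal edges is $b$ times the number of edges from $S_2$.
\end{itemize}
It is proved in \cite{LLZ} that
$$x[a_1,a_2]=x_1^{-a_1}x_2^{-a_2}\sum_{S_1,S_2\text{ compatible}}x_1^{b\,\#S_2}x_2^{b\,\#S_1}$$
is a Laurent polynomial with nonnegative coefficients in every cluster, and that $x_{-n}=x[D_{n-1},D_n]$.

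\begin{lemma}\label{lem:three}
For large $n$ there is a point $\ee$ such that $\pi_n$ gives mass at least $c\lambda^{-3n}$ to each of $\ee$, $\ee-(1,0)$ and $\ee+(0,1)$.
\end{lemma}

\begin{proof}
Compatibility is preserved under passing to subsets. Indeed, follow the initial segments starting with $u\in S_1$, and record $b$ times the number of edges from $S_1$ minus the number of vertical edges. This quantity starts at $b$ and drops by at most $1$ at each step. Removing other edges from $S_1$ can only lower it, so it reaches zero no later than before. The same argument applies to final segments.

By \eqref{eq:xn}, $\chi_\ee=\chi_\ee(M_n)$ counts the compatible pairs with $\#S_1=e_1$ and $\#S_2=D_n-e_2$. Deleting one edge, we get
$$\chi_\ee\le D_n\,\chi_{\ee-(1,0)}\quad(e_1>0),\qquad \chi_\ee\le D_n\,\chi_{\ee+(0,1)}\quad(e_2<D_n).$$
By Corollary~\ref{cor:concentration} and Lemma~\ref{lem:image}, for large $n$ at least half of the mass of $\pi_n$ lies on points with $e_1>0$ and $e_2<D_n$. The support has $O(D_n^2)$ points, so one of these has mass at least $cD_n^{-2}$. The two inequalities finish the proof.
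\end{proof}

This estimate is weak, but it can be amplified. The reason is that $\pi_{n+1}$ is extremely close to the convolution of two copies of $\pi_n$ with a third probability distribution.

\begin{lemma}\label{lem:square}
There are polynomials $W_n$ and $Z_n$ with nonnegative coefficients, of degree $O(\lambda^n)$, such that
\begin{equation}\label{eq:square}
F_n^2\,W_n=F_{n+1}+Z_n.
\end{equation}
For real $s$ and large $n$, the ratio $\varepsilon_n=Z_n/F_{n+1}$ is at most $\exp(-c\lambda^n)$.
\end{lemma}

\begin{proof}
For $(a_1,a_2)=(1,2)$ and $b\ge3$, a pair is compatible only if one of its two sets is empty. Thus
$$x[1,2]=\frac{(1+x_1^b)^2+x_2^b}{x_1x_2^2},\qquad x_2^2\,x[1,2]=x_3+2x_1^{b-1}+x_1^{2b-1}.$$
Apply the automorphism $x_m\mapsto x_{2-n-m}$, which permutes the clusters. Then substitute \eqref{eq:xn} and divide by $x_1^{D_{n+2}}x_2^{-D_{n+1}}$. We obtain \eqref{eq:square} with
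$$Z_n=2\,y^{\dd_{n+1}-\dd_n}F_{n-1}^{\,b-1}+y^{\dd_{n+1}-2\dd_n}F_{n-1}^{\,2b-1},$$
where $W_n$ is a Laurent polynomial in $x_1,x_2$ with nonnegative coefficients. By \eqref{eq:square}, $W_n$ is a rational function of $y=(x_2^b,x_1^{-b})$, so it is a Laurent polynomial in $y$. Since $F_n$ has constant term $1$, it is a polynomial. The degree bounds are clear.

Finally, for $j=1,2$, formula \eqref{eq:sharp} and the equality $b=\lambda+\lambda^{-1}$ give
$$\frac1{D_n}\log\frac{y^{\dd_{n+1}-j\dd_n}F_{n-1}^{\,jb-1}}{F_{n+1}}\longrightarrow-(\lambda-j)\bigl(G-\xi\cdot s+\lambda^{-2}G\bigr).$$
The limit is negative by Lemma~\ref{lem:image}, since $\lambda>2$.
\end{proof}

Let $\psi_n(\varphi)=\sum_\ee\pi_n(\ee)\exp(i\,\ee\cdot\varphi)$ be the characteristic function of $\pi_n$, where $\varphi\in[-\pi,\pi]^2$.

\begin{proposition}\label{pr:spread}
The Hessian $G''(s)$ is positive definite. For each $\eta>0$, we have $\psi_n(\varphi)=o(D_n^{-1})$ uniformly for $\|\varphi\|\ge\eta$.
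\end{proposition}

\begin{proof}
Let $v$ be a unit vector, and $V_n$ the variance of $v\cdot\ee$ under $\pi_n$. By Lemma~\ref{lem:three}, $V_n\ge c\lambda^{-3n}$ for large $n$. Normalize both sides of \eqref{eq:square} to a probability distribution, in the same way as $F_n$ gives $\pi_n$. The left side is a convolution, so the variance is at least $2V_n$. The right side shows that the variance is $V_{n+1}+O(\varepsilon_n\lambda^{2n})$. Hence $V_{n+1}\ge V_n>0$ for large $n$. On the other hand, \eqref{eq:sharp} gives $V_n=D_nG''(s)(v,v)+o(1)$. It follows that $G''(s)(v,v)>0$.

Next, let $m_n$ be the supremum of $|\psi_n(\varphi)|$ over $\|\varphi\|\ge\eta$ and over $s$ in a fixed compact set. Lemmas~\ref{lem:three} and \ref{lem:square} give, for large $n$,
$$m_n\le1-c\lambda^{-3n},\qquad m_{n+1}\le m_n^2+2\exp(-c\lambda^n),$$
where $c$ may depend on $\eta$. Fix a large $n_0$, and put
$$\beta=c\lambda^{-3n_0}\le\tfrac12,\qquad b_j=(1-\beta)^{(3/2)^j}.$$
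Since $\lambda>3/2$, we can take $n_0$ so large that, for all $j\ge0$,
$$b_{j+1}-b_j^2=b_{j+1}(1-b_j^{1/2})\ge2^{-(3/2)^{j+1}}\beta/2\ge2\exp(-c\lambda^{n_0+j}).$$
By induction, $m_{n_0+j}\le b_j$. So $m_n$ decreases faster than any geometric progression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymptotics}]
The assertions about $G$ follow from Proposition~\ref{pr:analytic}, Lemma~\ref{lem:image} and Proposition~\ref{pr:spread}. In particular, when $\ee/D_n$ stays in a compact subset of $\Delta$, the point $s$ with $\nabla G(s)=\ee/D_n$ stays in a compact subset of $\R^2$. By Fourier inversion,
$$\pi_n(\ee)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\psi_n(\varphi)\exp(-i\,\ee\cdot\varphi)\,d\varphi.$$
Fix a small $\eta>0$. The region $\|\varphi\|\ge\eta$ contributes $o(D_n^{-1})$. On the rest, \eqref{eq:sharp} shows that the integrand is
$$(1+o(1))\exp\Bigl(-\tfrac12D_nG''(s)(\varphi,\varphi)+O\bigl(D_n\|\varphi\|^3\bigr)\Bigr).$$
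For small $\eta$ this is $O(\exp(-cD_n\|\varphi\|^2))$. Rescaling $\varphi$ by $\sqrt{D_n}$ and using dominated convergence, we obtain
$$\pi_n(\ee)=\frac{1+o(1)}{2\pi D_n\sqrt{\det G''(s)}}.$$
Multiplying by $F_n(y)\,y^{-\ee}$ and applying \eqref{eq:sharp} once more gives \eqref{eq:asymptotics}.
\end{proof}

Two remarks on the scope of these results are in order.

\begin{remark}
The proof of Proposition~\ref{pr:transcendence} also shows that $G$ has no elementary closed form. By \eqref{eq:decay},
$$\omega(\varepsilon)=-\lim_{T\to\infty}T^{-1}\log G\bigl(-T(w^0+\varepsilon w^1)\bigr).$$
By \eqref{eq:omega} and \eqref{eq:omega-limits}, $\omega$ is piecewise linear on $\R_{>0}$ with an infinite discrete set of corners. So for wild $Q$, the function $G$ is not definable in any o-minimal expansion of the real exponential field.
\end{remark}

\begin{remark}
Theorem~\ref{th:wild} fixes the linear forms in \eqref{eq:term}. It says nothing about formulas in which the coefficients of these forms grow with $M$. Also, we have proved the pointwise formula \eqref{eq:asymptotics} only for $Q_b$. To treat other wild quivers in the same way, one would need substitutes for Lemmas~\ref{lem:three} and \ref{lem:square}, and would have to allow for the other eigenvalues of $\Phi$ in \eqref{eq:sharp}.
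\end{remark}

\end{document}
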